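\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FN}{\mathbb{N}}
\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pB}{\overline{B}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The linearity criterion for Hecke $L$-values]{A short proof of the linearity criterion for Hecke $L$-functions of real quadratic fields at $s=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun and Lee proved that, in a family of real quadratic fields whose continued fractions have fixed length and terms linear in $n$, the partial Hecke $L$-values at $s=0$ are linear on each progression $n=qk+r$, provided that the norm form modulo $q$ depends only on $r$. We give a short proof of this theorem, for every Dirichlet character modulo $q$ and with the same denominator $12q^2$. We cut a fundamental cone into line segments and apply the Euler--Maclaurin formula in one variable. Neither Shintani's evaluation of cone zeta functions nor minus continued fractions are needed.
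\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the way in which the value at $s=0$ of a partial Hecke $L$-function varies in a family of real quadratic fields.

Let $\chi$ be a Dirichlet character modulo $q$. A real quadratic field $K$ carries the ray class character $\chi\circ N_K$, and an integral ideal $\fb$ of $K$ determines the partial Hecke $L$-function
$$
L_K(s,\chi\circ N_K,\fb)=\sum_{\fa\sim\fb}\chi(N(\fa))\,N(\fa)^{-s}.
$$
Here $\fa$ runs over the integral ideals in the narrow class of $\fb$; those not prime to $q$ contribute zero. For a family $(K_n,\fb_n)$ we write $\chi_n=\chi\circ N_{K_n}$.

\begin{defn}[Linearity]
The values $L_{K_n}(0,\chi_n,\fb_n)$ are called {\bf linear} if for each $0\le r<q$ there are $A_\chi(r),B_\chi(r)\in\FZ[\chi]:=\FZ[\chi(1),\ldots,\chi(q)]$ such that
$$
L_{K_n}(0,\chi_n,\fb_n)=\frac1{12q^2}\big(A_\chi(r)+kB_\chi(r)\big)\qquad\text{whenever } n=qk+r.
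$$
\end{defn}

Bir\'o \cite{Biro} found this property for the fields $\FQ(\sqrt{n^2+4})$ and used it to prove Yokoi's class number one conjecture. Jun and Lee \cite{JL1} traced it to the shape of a continued fraction. Their result, which we reprove, is the following.

\begin{thm}[Linearity criterion of Jun and Lee]\label{main}
Let $\chi$ be a Dirichlet character modulo $q\ge1$. For each $n$ in $\FN$, or in a subset of $\FN$, let $K_n$ be a real quadratic field and $\fb_n$ an integral ideal prime to $q$, with $\fb_n^{-1}=[1,\delta(n)]$. Suppose that
\begin{enumerate}
\item[(i)] $\delta(n)-1=[[a_0(n),\ldots,a_{\ell-1}(n)]]$ is purely periodic, its length $\ell$ does not depend on $n$, and $a_i(n)=\alpha_in+\beta_i$ with fixed $\alpha_i,\beta_i\in\FZ$;
\item[(ii)] for $n=qk+r$ and $1\le C,D\le q$, the residue of $N(\fb_n(C+D\delta(n)))$ modulo $q$ is determined by $C$, $D$ and $r$.
\end{enumerate}
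Then the values $L_{K_n}(0,\chi_n,\fb_n)$ are linear.
\end{thm}

The proof in \cite{JL1}, like that of its extension in \cite{JL2}, splits the $L$-function into ray classes and evaluates these by formulas of Shintani \cite{Shintani} and Yamamoto \cite{Yamamoto}. The outcome is a sum over the period of a minus continued fraction. The length of this period varies with $n$, and the sum is controlled by a study of piecewise arithmetic progressions modulo $1$.

It is known that formulas in terms of the ordinary continued fraction suit families better. The closest to ours is that of Bir\'o and Granville \cite{BG}, for odd primitive $\chi$ of conductor $q>1$ prime to twice the discriminant (see also \cite[Theorem 3.1]{BL}). Theorem \ref{main} has none of these restrictions. Jun and Lee \cite{JL3} treated untwisted ideal class zeta functions at all nonpositive integers, by means of virtual cone decompositions, Todd series and a two-dimensional Euler--Maclaurin formula. Thus we claim no novelty for the shape of our formula (Proposition \ref{value}). The cones that we use are the classical ones over the edges of Klein's polygon, and the idea of evaluating cone zeta functions by Euler--Maclaurin summation is Zagier's \cite{Zagier1,Zagier2}.

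Our contribution is the short route from the definition to the theorem. In a suitable basis, the lattice points of the cone over an edge are the pairs $(m,j)$ with $0<j\le am$, where $a$ is a partial quotient. We do not subdivide this cone. We sum over $j$ first, and the remaining sum over $m$ reduces to Hurwitz zeta functions. The partial quotients of odd index then appear as lengths of intervals of integration, and those of even index appear when the boundary terms of adjacent cones are added. Everything else depends only on residues modulo $q$. Beyond calculus and the basic arithmetic of ideals, we use only the two textbook facts (F1) and (F2) stated below.

Section 2 computes the $L$-value for one field, and Section 3 deduces Theorem \ref{main}. Section 4 compares the result with Bir\'o's example, and Section 5 records the case of polynomial partial quotients.

\section*{Notations and conventions}

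\begin{enumerate}
\item A real quadratic field $K$ is regarded as a subfield of $\FR$. The conjugate of $v\in K$ is $v'$, and $\Tr(v)=v+v'$. We put $[u,v]=\FZ u+\FZ v$.
\item $X^+$ is the set of totally positive elements of $X\subset K$, and $E^+$ is the group of totally positive units.
\item $[[a_0,\ldots,a_{\ell-1}]]$ is the ordinary continued fraction $a_0+1/(a_1+1/(a_2+\cdots))$ with positive integer terms and $a_{i+\ell}=a_i$. Its \emph{length} is its least period.
\item $B_1(x)=x-\frac12$, $B_2(x)=x^2-x+\frac16$ and $B_3(x)$ are the Bernoulli polynomials, and $\pB_\nu(x)=B_\nu(x-\lfloor x\rfloor)$. In particular $\pB_1(0)=-\frac12$, and $\pB_2$ is even.
\item Derivatives are written $g^{(1)},g^{(2)},\ldots$, and $[g]_0^a=g(a)-g(0)$.
\end{enumerate}

We quote the following facts.

\medskip\noindent
{\bf (F1)} (See \cite[Chapter 2]{HK}.) Let $\omega=[[a_0,\ldots,a_{\ell-1}]]$ have length $\ell$, and let $[1,\omega]$ be a fractional ideal of $K$. The complete quotients $\omega_i=[[a_i,\ldots,a_{i+\ell-1}]]$ satisfy
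$$
\omega_i=a_i+1/\omega_{i+1},\qquad \omega_i>1,\qquad -1<\omega_i'<0,
$$
and $\omega_1\cdots\omega_\ell$ is the fundamental unit of $K$. Its norm is $(-1)^\ell$, so $E^+$ is generated by $\epsilon=\omega_1\cdots\omega_e$, where $e=\operatorname{lcm}(2,\ell)$.

\medskip\noindent
{\bf (F2)} (See \cite[Chapter 12]{Apostol}.) For $1\le x\le q$, the Hurwitz series $H_x(z)=\sum_{h\ge0}(x+hq)^{-z}$ extends meromorphically to the plane. Its only pole is simple, at $z=1$, with residue $1/q$, and
$$
H_x(0)=-B_1(x/q),\qquad H_x(-1)=-\tfrac q2B_2(x/q).
$$

\section{Partial Hecke $L$-function}

In this section $K$ and $\fb$ are fixed, and $\Lambda:=\fb^{-1}=[1,\omega]$ with $\omega$ as in (F1). For $v\in\Lambda$ put
$$
Q(v)=N(\fb)\,vv',\qquad \phi(v)=\chi(Q(v)).
$$
Since $Q(v)=\pm N(v\fb)$ for $v\neq0$, the quadratic form $Q$ is integral on $\Lambda$. Hence $\phi$ is a function on $\Lambda/q\Lambda$. It is invariant under $E^+$. Writing $\fa=v\fb$, we have for $\Re s>1$
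\begin{equation}\label{L}
L_K(s,\chi\circ N_K,\fb)=\sum_{v\in\Lambda^+/E^+}\phi(v)\,Q(v)^{-s}.
\end{equation}

\subsection{Cone decomposition}
Define
\begin{equation}\label{rec}
u_{-1}=-\omega,\qquad u_0=1,\qquad u_{i+1}=u_{i-1}+a_iu_i\quad(i\ge0).
\end{equation}
Any two consecutive terms form a basis of $\Lambda$.

\begin{lem}\label{cones}
We have $u_{i+e}=\epsilon^{-1}u_i$, and $u_i$ is totally positive for even $i$. Each class in $\Lambda^+/E^+$ is represented exactly once among the elements
$$
mu_{i-1}+ju_i,\qquad i=1,3,\ldots,e-1,\quad m,j\in\FZ,\quad 0<j\le a_im.
$$
\end{lem}

\begin{proof}
By (F1) and induction, $u_i/u_{i-1}=-1/\omega_i$. This gives the first two assertions. It also shows that for even $i$ the slope $u_i'/u_i=\prod_{h=1}^i|\omega_h/\omega_h'|$ increases strictly, from $1$ at $i=0$ to $\epsilon^2$ at $i=e$.

Multiplication by $\epsilon^{-1}$ multiplies the slope $v'/v$ by $\epsilon^2$. So each class in $\Lambda^+/E^+$ has exactly one element with slope in $(1,\epsilon^2]$. This sector is the disjoint union, over $i=1,3,\ldots,e-1$, of the cones consisting of the points
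$$
\lambda u_{i-1}+\mu u_{i+1}=(\lambda+\mu)u_{i-1}+a_i\mu u_i,\qquad \lambda\ge0,\ \mu>0.
$$
Put $m=\lambda+\mu$ and $j=a_i\mu$.
\end{proof}

\subsection{Summation over one cone}
For $u,v\in\Lambda$ define the finite sums
\begin{align*}
S(u,v)&=\sum_{x=1}^q\ \sum_{y\bmod q}\phi(xu-yv)\,B_1(x/q)\,\pB_1(y/q),\\
T(u,v)&=\frac12\sum_{x,y\bmod q}\phi(xu-yv)\,\pB_2(y/q).
\end{align*}
They depend only on $u$ and $v$ modulo $q\Lambda$. As $2qB_1(x/q)$ and $6q^2B_2(x/q)$ are integers for $x\in\FZ$, we have
\begin{equation}\label{int}
12q^2S(u,v),\ 12q^2T(u,v)\in\FZ[\chi].
\end{equation}
The substitutions $y\mapsto-y$ and $x\mapsto x+ay$ give
\begin{equation}\label{shear}
T(u,-v)=T(u,v)=T(u,v+au)\qquad(a\in\FZ).
\end{equation}

\begin{lem}\label{onecone}
Let $u,v\in\Lambda$ and an integer $a\ge1$ be such that $u$ and $w=u+av$ are totally positive. Then
$$
Z(s)=\sum_{m\ge1}\ \sum_{0<j\le am}\phi(mu+jv)\,Q(mu+jv)^{-s}\qquad(\Re s>1)
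$$
extends meromorphically to $\Re s>-\frac12$, is regular at $s=0$, and
\begin{equation*}
\begin{split}
Z(0)={}&-a\,T(v,u)+S(w,v)-S(u,v)\\
&+\tfrac12\Tr(v/u)\,T(u,v)-\tfrac12\Tr(v/w)\,T(w,v).
\end{split}
\end{equation*}
\end{lem}

\begin{proof}
For real $0\le t\le a$, both $u+tv$ and $u'+tv'$ are positive. Put
$$
g(t)=\big(N(\fb)(u+tv)(u'+tv')\big)^{-s},\qquad
\rho(t)=\frac v{u+tv}+\frac{v'}{u'+tv'}.
$$
Then $Q(mu+jv)^{-s}=m^{-2s}g(j/m)$ and $g^{(1)}=-s\rho g$. At $s=0$ the function $g$ is the constant $1$.

Fix integers $1\le x,y\le q$. Let $Z_{x,y}(s)$ be the sum of $m^{-2s}g(j/m)$ over $0<j\le am$ with $(m,j)\equiv(x,y)\pmod q$, so that
$$
Z(s)=\sum_{x,y}\phi(xu+yv)Z_{x,y}(s).
$$
For a fixed $m\equiv x$, the sum of $g(j/m)$ over $j$ is the Stieltjes integral of $g$ over $(0,a]$ against
$$
\Big\lfloor\frac{mt-y}q\Big\rfloor=\frac{mt-y}q-\frac12-\pB_1\Big(\frac{mt-y}q\Big).
$$
At the endpoints $t=0$ and $t=a$, the value $\pB_\nu((mt-y)/q)$ equals $\psi_\nu(t):=\pB_\nu((xt-y)/q)$, which is independent of $m$. Three integrations by parts give the Euler--Maclaurin formula
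\begin{equation}\label{EM}
\sum_{\substack{0<j\le am\\ j\equiv y\ (q)}}g\Big(\frac jm\Big)
=\frac mq\int_0^ag\,dt-[\psi_1g]_0^a+\frac q{2m}[\psi_2g^{(1)}]_0^a+\frac{R_m(s)}{m^2},
\end{equation}
where
$$
R_m(s)=\frac{q^2}6\Big(\int_0^a\pB_3\Big(\frac{mt-y}q\Big)g^{(3)}\,dt-[\psi_3g^{(2)}]_0^a\Big).
$$
The functions $R_m$ are entire, are bounded on compact sets uniformly in $m$, and vanish at $s=0$. Hence $R(s)=\sum_{m\equiv x}R_m(s)m^{-2s-2}$ is holomorphic for $\Re s>-\frac12$, and $R(0)=0$. Multiplying \eqref{EM} by $m^{-2s}$ and summing over $m\equiv x$, we get
\begin{equation*}
\begin{split}
Z_{x,y}(s)={}&\frac{H_x(2s-1)}q\int_0^ag\,dt-H_x(2s)\,[\psi_1g]_0^a\\
&-\frac q2\,sH_x(2s+1)\,[\psi_2\rho g]_0^a+R(s).
\end{split}
\end{equation*}
By (F2) this provides the continuation, and $sH_x(2s+1)\to1/(2q)$ as $s\to0$. Therefore
$$
Z_{x,y}(0)=-\frac a2B_2(x/q)+\Big[B_1(x/q)\,\psi_1-\frac14\rho\,\psi_2\Big]_0^a.
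$$

Now multiply by $\phi(xu+yv)$ and sum over $x$ and $y$. The first term gives $-aT(v,-u)=-aT(v,u)$, since $B_2(1)=B_2(0)$. At an endpoint $t\in\{0,a\}$, substitute $y\mapsto xt-y$. Then $xu+yv$ becomes $x(u+tv)-yv$ and $\psi_\nu(t)$ becomes $\pB_\nu(y/q)$. So the expression in brackets sums to
$$
S(u+tv,v)-\tfrac12\rho(t)\,T(u+tv,v).
$$
Finally, $\rho(0)=\Tr(v/u)$ and $\rho(a)=\Tr(v/w)$.
\end{proof}

\subsection{The value at $s=0$}
Put
$$
T_i=T(u_i,u_{i-1}),\qquad
\Sigma=\sum_{i=1,3,\ldots,e-1}\big(S(u_{i+1},u_i)-S(u_{i-1},u_i)\big).
$$

\begin{prop}\label{value}
For every Dirichlet character $\chi$ modulo $q$,
$$
L_K(0,\chi\circ N_K,\fb)=\Sigma+\sum_{i=0}^{e-1}(-1)^ia_iT_i.
$$
\end{prop}

\begin{proof}
By \eqref{L} and Lemma \ref{cones}, we have to add the values given by Lemma \ref{onecone} for $(u,v,w,a)=(u_{i-1},u_i,u_{i+1},a_i)$, $i=1,3,\ldots,e-1$. The terms without a trace add up to $\Sigma-\sum_{i\text{ odd}}a_iT_i$.

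By \eqref{rec} and \eqref{shear}, $T(u_{i-1},u_i)=T_{i-1}$. Since $u_{i+e}=\epsilon^{-1}u_i$, both $T_i$ and $u_{i\pm1}/u_i$ depend only on $i$ modulo $e$. With indices taken modulo $e$, the terms with a trace therefore add up to
\begin{equation*}
\begin{split}
&\frac12\sum_{i\text{ odd}}\Big(\Tr\Big(\frac{u_i}{u_{i-1}}\Big)T_{i-1}-\Tr\Big(\frac{u_i}{u_{i+1}}\Big)T_{i+1}\Big)\\
&\qquad=\frac12\sum_{i\text{ even}}\Tr\Big(\frac{u_{i+1}-u_{i-1}}{u_i}\Big)T_i=\sum_{i\text{ even}}a_iT_i,
\end{split}
\end{equation*}
where the last step is \eqref{rec} again.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Section 2 with $\omega=\delta(n)-1$, and identify $\Lambda=\fb_n^{-1}$ with $\FZ^2$ through the basis $1,\delta(n)$. The number $e=\operatorname{lcm}(2,\ell)$ does not depend on $n$. We read the indices of $\alpha_i$ and $\beta_i$ modulo $\ell$. Let $n=qk+r$.

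By (F1), $\delta(n)$ is totally positive, so $Q(C+D\delta(n))=N(\fb_n(C+D\delta(n)))$ for $1\le C,D\le q$. Thus by (ii) the function $\phi$ on $(\FZ/q\FZ)^2$ depends only on $r$.

The recursion \eqref{rec} starts from $u_{-1}=(1,-1)$ and $u_0=(1,0)$, and by (i) its coefficients satisfy $a_i(n)\equiv\alpha_ir+\beta_i\pmod q$. Thus the images of the $u_i$ in $(\FZ/q\FZ)^2$ depend only on $r$.

It follows that $\Sigma=\Sigma(r)$ and $T_i=T_i(r)$ depend only on $r$. Substituting $a_i(n)=(\alpha_ir+\beta_i)+kq\alpha_i$ in Proposition \ref{value}, we obtain
$$
L_{K_n}(0,\chi_n,\fb_n)=\frac1{12q^2}\big(A_\chi(r)+kB_\chi(r)\big)
$$
with
\begin{align*}
A_\chi(r)&=12q^2\Big(\Sigma(r)+\sum_{i=0}^{e-1}(-1)^i(\alpha_ir+\beta_i)\,T_i(r)\Big),\\
B_\chi(r)&=12q^3\sum_{i=0}^{e-1}(-1)^i\alpha_i\,T_i(r).
\end{align*}
Both lie in $\FZ[\chi]$ by \eqref{int}.
\end{proof}

\section{Bir\'o's example}

This section is an illustration and is not part of the proof. Let $n^2+4$ be square free, $K_n=\FQ(\sqrt{n^2+4})$ and $\fb_n=O_{K_n}$, and let $\chi$ be odd. Then
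$$
\omega=[[n]],\qquad e=2,\qquad u_i=(\omega')^i,\qquad Q(x+y\omega)=x^2+nxy-y^2.
$$
Since $\omega'$ has norm $-1$, we have $T_1=-T_0$, and Proposition \ref{value} reads
$$
L_{K_n}(0,\chi_n,O_{K_n})=\Sigma(r)+n\sum_{x,y=0}^{q-1}\chi(x^2+rxy-y^2)\,B_2(y/q).
$$
The substitution $(x,y)\mapsto(y,-x)$ changes the sign of the form, so the constant term of $B_2$ contributes nothing. Putting $(x,y)\equiv(-D,C)$, we find that the coefficient of $k$ in the $L$-value is
$$
\frac1q\sum_{C,D=0}^{q-1}\chi(D^2-C^2-rCD)\,C(C-q).
$$
This is Bir\'o's coefficient \cite{Biro}, as quoted in the introduction of \cite{JL1}.

For a numerical check take $n=1$, $q=3$ and the Kronecker character $\chi=\chi_{-3}$. Then $\Sigma=\frac29$ and $2T_0=\frac49$, so the value is $\frac23$. As $\FQ(\sqrt5)$ has narrow class number one, the value must also equal $L(0,\chi_{-3})L(0,\chi_{-15})=\frac13\cdot2$.

\section{A generalization}

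In Section 3, the conclusion that $\Sigma$ and the $T_i$ depend only on $r$ used nothing about the functions $a_i(n)$ except that their residues modulo $q$ depend only on $r$. Suppose then that in (i) the $a_i$ are polynomials with integer coefficients, of degree at most $d$. The same argument gives
$$
L_{K_n}(0,\chi_n,\fb_n)=\Sigma(r)+\sum_{i=0}^{e-1}(-1)^i\,T_i(r)\,a_i(qk+r).
$$
This is a polynomial in $k$ of degree at most $d$, with coefficients in $\frac1{12q^2}\FZ[\chi]$ that depend only on $r$. So the quasi-polynomial behavior of the Hecke $L$-values established in \cite{JL2} follows as well.

\begin{thebibliography}{99}

\bibitem{Apostol} T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{Biro} A. Bir\'o, \emph{Yokoi's conjecture}, Acta Arith. \textbf{106} (2003), 85--104.

\bibitem{BG} A. Bir\'o and A. Granville, \emph{Zeta functions for ideal classes in real quadratic fields, at $s=0$}, J. Number Theory \textbf{132} (2012), 1807--1829.

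\bibitem{BL} A. Bir\'o and K. Lapkova, \emph{The class number one problem for the real quadratic fields $\FQ(\sqrt{(an)^2+4a})$}, arXiv:1508.05644.

\bibitem{HK} F. Halter-Koch, \emph{Quadratic Irrationals: An Introduction to Classical Number Theory}, CRC Press, 2013.

\bibitem{JL1} B. Jun and J. Lee, \emph{The behavior of Hecke $L$-functions of real quadratic fields at $s=0$}, Algebra Number Theory \textbf{5} (2011), 1001--1026; arXiv:1111.6716.

\bibitem{JL2} B. Jun and J. Lee, \emph{Polynomial behavior of special values of partial zeta function of real quadratic fields at $s=0$}, arXiv:1111.6717.

\bibitem{JL3} B. Jun and J. Lee, \emph{Special values of partial zeta functions of real quadratic fields at nonpositive integers and the Euler--Maclaurin formula}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7935--7964; arXiv:1209.4958.

\bibitem{Shintani} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.

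\bibitem{Yamamoto} S. Yamamoto, \emph{On Kronecker limit formulas for real quadratic fields}, J. Number Theory \textbf{128} (2008), 426--450; arXiv:math/0602615.

\bibitem{Zagier1} D. Zagier, \emph{Valeurs des fonctions z\^eta des corps quadratiques r\'eels aux entiers n\'egatifs}, Ast\'erisque \textbf{41--42} (1977), 135--151.

\bibitem{Zagier2} D. Zagier, \emph{Zetafunktionen und quadratische K\"orper}, Springer, 1981.

\end{thebibliography}

\end{document}
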